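\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\al}{\alpha}\newcommand{\dl}{\delta}\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}\newcommand{\ld}{\lambda}\newcommand{\s}{\sigma}
\newcommand{\les}{\lesssim}\newcommand{\ges}{\gtrsim}
\newcommand{\ft}{\widehat}\newcommand{\cj}{\overline}\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}\newcommand{\ind}{\mathbf 1}
\newcommand{\I}{\mathcal I}\newcommand{\J}{\mathcal J}\newcommand{\NN}{\mathcal N}
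\newcommand{\HH}{\mathcal H}\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}\newcommand{\RR}{\mathcal R}
\newcommand{\sD}{\mathsf D}\newcommand{\sU}{\mathsf U}\newcommand{\sQ}{\mathsf Q}
\newcommand{\sG}{\mathsf G}\newcommand{\sE}{\mathsf E}
\newcommand{\uf}{\mathfrak u}\newcommand{\ff}{\mathfrak f}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Beyond variance blowup for quadratic NLS]
{The quadratic nonlinear Schr\"odinger equation\\ beyond variance blowup:\\
initial layer and emergent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Schr\"odinger equation (NLS) with nonlinearity
$|u|^2-\fint|u|^2$ on the two-dimensional torus. The data are frequency-truncated
Gaussian fields of regularity $-\al-$, multiplied by a renormalization constant.
Liu (2023) found variance blowup in this model for $\al\ge\frac34$, and we describe
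the dynamics beyond it. The high frequencies act on the low ones through a divergent
linear term, which creates a vanishing time scale. On this scale, we prove that the
normalized Fourier modes converge in law to the solution of an explicit unstable
linear equation. There is no forcing for $\frac12\le\al<1$. For $\al\ge1$, the data
generate a Gaussian forcing. It is either white in time, or has a Bessel covariance
and comes with a Bessel memory kernel. It follows that the variance renormalization
known for the Benjamin-Bona-Mahony and wave equations fails for NLS. It also follows
that, without renormalization, every nonzero Fourier mode inflates instantaneously
for all $\al\ge\frac12$, including the endpoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Since the work of Bourgain \cite{BO96}, solutions of dispersive PDEs with rough
Gaussian data have been built around finitely many multilinear expressions in the
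data. For some quadratic equations, the variance of the second Picard iterate
diverges before the probabilistic scaling threshold of Deng, Nahmod, and Yue
\cite{DNY2} is reached. This \emph{variance blowup} was found for the
Benjamin-Bona-Mahony equation (BBM) by Forlano \cite{For}, for the quadratic wave
equation (NLW) by Oh and Okamoto \cite{OO}, and for the quadratic NLS by R.~Liu
\cite{Liu}.

Building on Hairer's work \cite{Hai}, G.~Li, J.~Li, Oh, and Tzvetkov \cite{LLOT}
went beyond variance blowup for BBM, and the same authors with S.~Liu \cite{LLLOT}
did so for NLW. They multiply the truncated data by a vanishing constant which
normalizes the second Picard iterate. The solutions then converge in law to the
solution of a stochastically forced equation. For NLW, the covariance of the forcing
is the limit of an oscillatory lattice sum, and angular averaging identifies it as
a Bessel function.

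We treat the remaining example, for which no limit of the solutions beyond variance
blowup appears in the literature. The answer differs from the two known cases in
three ways.

\begin{itemize}
\item A lattice sum of the same type appears a second time, as the kernel of the
\emph{linear response} of the high frequencies to the low ones. For NLW, the
corresponding term disappears by a sine cancellation. For NLS, it diverges before
the variance does, and it is anti-damping.
\item The nontrivial limit therefore lives on a vanishing time scale.
\item Noise survives in this limit precisely when the Gaussian field is at least as
rough as white noise. The variance blowup threshold plays no role.
\end{itemize}

\subsection{Main result}
Consider the following equation on $\T^2=(\R/2\pi\Z)^2$, equipped with the
normalized measure:
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^2-\fint_{\T^2}|u|^2dx .
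\end{equation}
For the nonlinearity $|u|^2$, Liu and Oh \cite{LO} proved local well-posedness in
$L^2(\T^2)$, and Kishimoto \cite{Kis} proved ill-posedness in negative Sobolev
spaces. Let
\[
u_0=\sum_{n\in\Z^2}\jb n^{\al-1}g_ne^{in\cdot x},
\]
where the $g_n$ are independent standard complex Gaussians. This field has
regularity $-\al-$. It is white noise when $\al=1$, which is also the probabilistic
scaling threshold. Liu \cite{Liu} proved almost sure local well-posedness of
\eqref{NLS} for $0\le\al<\frac12$ and divergence of the second Picard iterate for
$\al\ge\frac34$. He left the range $\frac12\le\al<\frac34$ open
\cite[Subsection 1.3]{Liu}.

Let $\pi_N$ be the projector onto $\{|n|\le N\}$, let $0<C_N\le1$, and let $v_0$ be
a trigonometric polynomial. We denote by $u_N$ the smooth solution of \eqref{NLS}
with
\[
u_N|_{t=0}=v_0+C_N\pi_Nu_0,
\]
and by $T_N$ its maximal existence time. The mean of $u_N$ is conserved, so we only
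study nonzero modes. Define a rate and an amplitude by
\[
\kk_N=C_N^2\int_0^N\jb r^{2\al-2}dr,\qquad \ld_N=C_NN^{\max(\al-1,0)},
\]
and assume that
\begin{equation}\label{hyp}
\kk_N\ges\log N\qquad\text{and}\qquad \kk_N/N\longrightarrow\nu\in[0,\infty).
\end{equation}
For example, \eqref{hyp} holds with $C_N=1$ when $\frac12\le\al\le1$.

We now define the limit. Let $J_0,J_1$ be the Bessel functions and put
$I(x)=\int_0^xJ_0$. The function $I$ is bounded and $I(\infty)=1$. For $\al\ge1$,
$n\ne0$, and $j=1,2$, set
\[
M_{n,j}(\tau)=\frac{2\pi(2\al-1)}{|n|}\int_0^1\rho^{2j(\al-1)}
I\Big(\frac{2\tau|n|\rho}{\nu}\Big)d\rho ,
\]
where $I$ is replaced by $1$ if $\nu=0$. For $\al<1$, set $M_{n,1}=2\pi/|n|$ and
$M_{n,2}=0$. Write $M_n=M_{n,1}$ and $V_n(\tau)=\int_0^\tau M_{n,2}$. Let
$\{W_n\}_{n\ne0}$ be centered jointly Gaussian processes, independent of $u_0$,
with $W_{-n}=\cj{W_n}$ and
\begin{equation}\label{W}
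\E\big[W_n(\tau)\cj{W_{n'}(\tau')}\big]
=\tfrac12\ind_{n=n'}\big(V_n(\tau)+V_n(\tau')-V_n(|\tau-\tau'|)\big).
\end{equation}
Finally, let $\uf$ and $\mu_n$ solve the Volterra equations
\begin{align}
\ft\uf(\tau,n)&=\ind_{\al\le1}\,\ft u_0(n)-iW_n(\tau)
+i\int_0^\tau M_n(\tau-\tau')\,\ft{\Im\uf}(\tau',n)\,d\tau',\label{lim}\\
\mu_n(\tau)&=1+\int_0^\tau M_n(\tau-\tau')\mu_n(\tau')\,d\tau'.\label{mu}
\end{align}
If $\nu=0$, then $\mu_n(\tau)=e^{2\pi\tau/|n|}$.

\begin{theorem}\label{THM}
Let $\al\ge\frac12$ and assume \eqref{hyp}. Then $\PP(T_N>L/\kk_N)\to1$ for every
$L>0$, and the following hold.

\smallskip\noindent
\textup{(i)} If $v_0=0$, then the family
$\{\ld_N^{-1}\ft u_N(\tau/\kk_N,n)\}_{\tau\ge0,\,n\ne0}$ converges to
$\{\ft\uf(\tau,n)\}_{\tau\ge0,\,n\ne0}$ in finite-dimensional distributions,
jointly with the Fourier coefficients of $u_0$.

\smallskip\noindent
\textup{(ii)} If $\ld_N\to0$, then, for all $\tau\ge0$ and $n\ne0$,
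\[
\ft u_N(\tau/\kk_N,n)\longrightarrow
\ft{\Re v_0}(n)+i\mu_n(\tau)\ft{\Im v_0}(n)\qquad\text{in probability.}
\]
\end{theorem}

Let us write out \eqref{lim}, on nonzero modes, in three cases.
\begin{itemize}
\item If $\frac12\le\al<1$, then
$\uf(\tau)=\Re u_0+ie^{2\pi\tau|\nabla|^{-1}}\Im u_0$.
\item If $\al\ge1$ and $\nu=0$, then, with a real space-time white noise $\xi$,
\[
\partial_\tau\uf=2\pi i|\nabla|^{-1}\Im\uf
-i\Big(\frac{2\pi(2\al-1)}{4\al-3}\Big)^{\frac12}|\nabla|^{-\frac12}\xi .
\]
\item For unrenormalized white noise, that is, $\al=C_N=1$, we have
\[
\partial_\tau\ft\uf(n)=2i\,\mathsf k_n*\ft{\Im\uf}(n)-i\zeta_n,\qquad
\mathsf k_n(\tau)=\pi\frac{J_1(2\tau|n|)}{\tau|n|}.
\]
Here, $\zeta_n$ is a stationary Gaussian process with covariance $\mathsf k_n$.
Thus the same function is the covariance and the memory kernel.
\end{itemize}
When $\al>1$, the limit starts from zero and is driven by the noise alone.

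\subsection{Probabilistic ill-posedness}
We say that the mode $n$ \emph{inflates instantaneously} if, for every $t_0>0$,
\[
\sup_{0\le t<\min(t_0,T_N)}|\ft u_N(t,n)|\longrightarrow\infty
\qquad\text{in probability.}
\]
This rules out convergence of any subsequence in $C([0,t_0];\mathcal D'(\T^2))$.

The direct analogue of the renormalization in \cite{LLOT,LLLOT} makes the variance
of the second Picard iterate of order one at unit times. It is given by
\begin{equation}\label{CN}
C_N=\Big(\int_0^N\jb r^{4\al-4}dr\Big)^{-\frac14},\qquad\al\ge\tfrac34 .
\end{equation}

\begin{corollary}\label{COR1}
Let $\al\ge\frac34$, and let $C_N$ be as in \eqref{CN}. Then every mode $n\ne0$
with $\ft{\Im v_0}(n)\ne0$ inflates instantaneously.
\end{corollary}

For BBM, in contrast, the renormalized solutions converge for every $v_0\in H^1$;
see \cite[Section~1]{LLOT}. Our second corollary concerns the original problem.

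\begin{corollary}\label{COR2}
Let $\al\ge\frac12$, $C_N=1$, and $v_0=0$. Then every mode $n\ne0$ inflates
instantaneously.
\end{corollary}

Hence the well-posedness range $\al<\frac12$ in \cite{Liu} is sharp. The conclusion
concerns the solutions themselves, whereas for $\al\ge\frac34$ only the divergence
of a Picard iterate was shown in \cite{Liu}.

\subsection{Remarks}

\begin{remark}
Three ideas come from \cite{LLLOT}. We attenuate a divergent
high$\times$high$\to$low interaction until it has a finite limit, here by shortening
the time as well as scaling the data. We evaluate the resulting oscillatory sum by
angular averaging. We obtain the noise from the fourth moment theorem through an
operator norm bound.

The frequency splitting in Section \ref{SEC:sketch} follows Gubinelli, Koch, and Oh
\cite{GKO}. Random operator bounds go back to \cite{BO96,DNY3}, and the use of the
noncommutative Khintchine inequality for them is due to Bringmann \cite{Bri}. Young
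integration in the interaction representation is as in \cite{Gub}. The treatment of
the non-perturbative part is modeled on Kato's smooth perturbation theory
\cite{Kato}, and the Volterra equation is of the kind familiar from Landau damping
\cite{MV}.
\end{remark}

\begin{remark}
Divergence caused by specially designed approximations of Gaussian data was shown
in \cite{OOT}. Here we use the standard truncation. Oh and Tzvetkov \cite{OT} call a
problem probabilistically ill-posed already when continuity at the origin fails.
Corollary \ref{COR2} shows the failure of stability under frequency truncation, which
is part of the usual notion of well-posedness.
\end{remark}

\begin{remark}
Our results concern the initial layer. We do not decide whether $T_N\to0$, and we do
not treat $\kk_N\ll\log N$. In Corollary \ref{COR1} with $v_0=0$, Theorem \ref{THM}
gives exponential growth from the size $\ld_N$, but we do not follow this growth up
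to size one.
\end{remark}

\section{Sketch of the proof of Theorem \ref{THM}}\label{SEC:sketch}

\subsection{Interaction representation}
We condition on $g_0$, so that the mean $c=\ft u_N(0,0)$ is deterministic and bounded
in $N$. Fix $L>0$ and write $\kk=\kk_N$, $\ld=\ld_N$, and $T=L/\kk$. All sequences
are indexed by $\Z^2\setminus\{0\}$ and are extended by zero at the origin. Put
\[
z_n=\s_ng_n,\qquad\s_n=C_N\jb n^{\al-1}\ind_{0<|n|\le N},
\]
and write $\ft u_N(t,n)=e^{-it(|n|^2+\bar c)}a_n(t)$. Then \eqref{NLS} with
$a(0)=z+\phi$ becomes
\begin{equation}\label{aeq}
a=z+\phi+\I\big(\NN(a,a)+\sE a\big),
\end{equation}
where
\[
\NN(a,b)_n=-i\sum_ma_{n+m}\cj{b_m}e^{-2itn\cdot m},\qquad
(\sE a)_n=-ic\,e^{it(\bar c+2|n|^2)}\cj{a_{-n}},
\]
and
\[
\J f(t)=\int_0^tf(s)ds,\qquad \I f=\J(\gamma f),\qquad\gamma(t)=e^{itc}.
\]
The factor $\gamma$ is Lipschitz and equals $1+O(T)$ on $[0,T]$. We define the second
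Picard iterate and the linearized operator by
\[
Z=\I\NN(z,z),\qquad \sG y=\NN(z,y)+\NN(y,z).
\]

\subsection{Decomposition of the linearized operator}
Let $\dl=\frac1{40}$, and let $\chi_{\ell,q}$ be the indicator of
$0<4|\ell|\le|q|^\dl$. Define the matrices $\Xi^\pm=\Xi^\pm(t)$ by
\[
(\Xi^+f)_\ell=\sum_q\chi_{\ell,q}z_qe^{-2it\ell\cdot(q-\ell)}f_{q-\ell},\qquad
(\Xi^-f)_\ell=\sum_q\chi_{\ell,q}\cj{z_q}e^{-2it\ell\cdot q}f_{q+\ell}.
\]
With $\bar f$ denoting the entrywise conjugate, we split
\[
\sG=\sD+\sU+\sQ,\qquad \sD f=-i(\Xi^+\bar f+\Xi^-f),\qquad
\sU f=-i(\Xi^+)^{\mathsf T}\bar f .
\]
Thus $\sD$ maps high frequencies down and $\sU$ maps low frequencies up. The remainder
is $\sQ f=\sQ^1\bar f+\sQ^2f$, where
\begin{itemize}
\item $\sQ^1$ has the entry $-iz_{n+m}e^{-2itn\cdot m}$ at $(n,m)$ when
$\chi_{n,n+m}=\chi_{m,n+m}=0$;
\item $\sQ^2$ has the entry $-i\cj{z_m}e^{-2itn\cdot m}$ at $(n,n+m)$ when
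$\chi_{n,m}=0$.
\end{itemize}

On $[0,T]$, the operator $\sQ$ is a small perturbation. The loop $\sD\J\sU$ is not,
but it is close to its expectation
\begin{equation}\label{Mop}
(\M f)_\ell(t)=\int_0^tk_\ell(t-s)
\Big(e^{2i(t-s)|\ell|^2}f_\ell(s)-e^{2is|\ell|^2}\cj{f_{-\ell}(s)}\Big)ds,
\end{equation}
where
\[
k_\ell(t)=\sum_q\chi_{\ell,q}\s_q^2e^{-2it\ell\cdot q}.
\]
Angular averaging turns $\M$ into the last term of \eqref{lim}.

We will bound $a-z-Z$ only by $o(\sqrt\kk)$, which is far larger than the modes we
want to compute. However, this bound suffices to find the response of the low modes
to every bounded shift of the data. Gaussian concentration and translation invariance
then determine the low modes themselves.

\subsection{Organization of the paper}
Section \ref{SEC:pre} collects preliminary tools, and Section \ref{SEC:ker} treats
the kernel $k_\ell$. The random operators and the second Picard iterate are studied
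in Sections \ref{SEC:op} and \ref{SEC:Z}. We compute the linear response in Section
\ref{SEC:resp} and prove the main results in Section \ref{SEC:main}. The case $\al>1$
of Corollary \ref{COR2}, where \eqref{hyp} fails, is in Appendix \ref{SEC:A}.

\section{Preliminaries}\label{SEC:pre}

\subsection{Notations and function spaces}
Implicit constants may depend on $\al$, $L$, the bound on $c$, and the constants in
\eqref{hyp}. We take $N$ large. The letters $K$ and $\Lambda$ denote dyadic numbers
$\ge1$. We write $X=o_\PP(b)$ if $X/b\to0$ in probability, and $X=O_\PP(b)$ if $X/b$
is tight. For $n\ne0$, write $n=jn^\circ$ with $j\in\mathbb N$ and $n^\circ$
primitive. Time norms are taken over $[0,T]$ unless indicated otherwise.

Let $\HH$ be the space with norm $\|\omega f\|_{\ell^2}$, where
$\omega(n)=\jb{n/N}^2$. This is $H^2$ with a norm that is equivalent to the $\ell^2$
norm on frequencies $|n|\les N$. Let $V^r$ be the space of continuous paths
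$y:[0,T]\to\HH$ with norm
\[
\|y\|_{V^r}=\sup_t\|y(t)\|_\HH+
\sup_{t_0<t_1<\cdots}\Big(\sum_j\|y(t_{j+1})-y(t_j)\|_\HH^r\Big)^{\frac1r}.
\]
Fix $p<2<p_*$ by $\frac1p=\frac12+\frac\dl{32}$ and
$\frac1{p_*}=\frac12-\frac\dl{64}$. We use two standard facts.

\smallskip\noindent
\emph{Transference} \cite[Corollary 2.6]{HHK}. Suppose that real-linear maps $S(t)$
satisfy $\|S(t)f\|_{L^r_tX}\le A\|f\|_\HH$, and let $r_1<r$. Then
$\|S(t)y(t)\|_{L^r_tX}\les A\|y\|_{V^{r_1}}$. This follows from the embedding of
$V^{r_1}$ into the atomic space $U^r$.

\smallskip\noindent
\emph{Young's inequality} \cite{You}. Since $\frac1p+\frac1{p_*}>1$, an
operator-valued path $\Gamma$ satisfies
$\|\int_0^\cdot d\Gamma\,y\|_{V^p}\les\|\Gamma\|_{p\text{-var}}\|y\|_{V^{p_*}}$.

\smallskip
We also need the estimate of Herr and Kwak \cite[Theorem 1.2]{HK}. For finite
$B\subset\Z^2$, with $P_B$ the Fourier projector onto $B$,
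\begin{equation}\label{HK}
\|e^{it\Delta}P_Bf\|_{L^4([0,1/\log\#B]\times\T^2)}\les\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{LEM:bil}
We have $\|\NN(a,b)\|_{L^2_t\HH}\les\|a\|_{V^2}\|b\|_{V^2}$. If $b$ is supported in
$\{|n|\le2N\}$, then
\[
\|\NN(a,b)\|_{L^2_t\HH}+\|\NN(b,a)\|_{L^2_t\HH}
\les\|a\|_{V^2}\|e^{it\Delta}b\|_{L^4_{t,x}}.
\]
\end{lemma}

\begin{proof}
With $f=e^{it\Delta}a$ and $h=e^{it\Delta}b$, we have
$\|\NN(a,b)\|_\HH\le\|f\bar h\|_\HH$. Let $P_0$ project onto $\{|n|\le2N\}$ and, for
$j\ge1$, let $P_j$ project onto $\{2^jN<|n|\le2^{j+1}N\}$. Write
\[
f\bar h=\sum_jP_{\ge j}f\,\cj{P_jh}+\sum_jP_jf\,\cj{P_{>j}h}.
\]
The two sums are treated in the same way. Tile $\Z^2$ by boxes $B$ of side $2^jN$, and
set
\[
S_jf=\Big(\sum_B\big(\max_B\omega\big)^2|P_BP_{\ge j}f|^2\Big)^{\frac12}.
\]
The spectra of the products $P_BP_{\ge j}f\,\cj{P_jh}$ have bounded overlap. On each
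of them, $\omega\les\max_B\omega$, and $\omega\sim\max_B\omega$ on the spectrum of
$P_BP_{\ge j}f$. Hence
\[
\|P_{\ge j}f\,\cj{P_jh}\|_\HH\les\|S_jf\|_{L^4_x}\|P_jh\|_{L^4_x}.
\]
Since $T\les1/\log N$, we can cover $[0,T]$ by $O(1+j)$ intervals of length
$1/\log\#B$. By \eqref{HK}, Minkowski's inequality, and transference,
\[
\|S_jf\|_{L^4_{t,x}}\les(1+j)^{\frac14}\|a\|_{V^2},\qquad
\|P_jh\|_{L^4_{t,x}}\les(1+j)^{\frac14}4^{-j}\|b\|_{V^2}.
\]
Summing in $j$ gives the first bound. The case $j=0$ gives the second.
\end{proof}

\subsection{Counting estimates}
Let $\Phi(r)=C\ld^2\jb r^{2\min(\al,1)-2}\ind_{r\le N}$, with $C$ large enough that
$\s_q^2\le\Phi(|q|)$. By \eqref{hyp}, $\Phi$ is nonincreasing,
$\Phi\les\ld^2\les1$, and $\int_0^\infty\Phi\les\kk$. Consequently, for
$0<\eta\le1$,
\begin{equation}\label{Phi}
\Phi(r)\les\min\Big(1,\frac\kk r\Big),\qquad\sum_KK\Phi(K)\les\kk,\qquad
\sum_KK^{1-\eta}\Phi(K)\les\kk^{1-\frac\eta2}.
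\end{equation}
For the last bound, split the sum at $K=\sqrt\kk$.

\begin{lemma}\label{LEM:count}
\textup{(i)} If $e$ is primitive and $\mathcal L$ is a line parallel to $e$, then
\[
\sum_{q\in\mathcal L,\,|q|\ge\rho}\s_q^2\les\frac\kk{|e|}+\Phi(\rho).
\]
The last term can be omitted if $0\in\mathcal L$.

\smallskip\noindent
\textup{(ii)} A disc of radius $O(K)$ contains $O(\Lambda(1+K/|n|))$ lattice points
$m$ with $0<|n\cdot m|<2\Lambda$.

\smallskip\noindent
\textup{(iii)} Any circle has $O(K^{2/3})$ lattice points in a disc of radius $O(K)$.
The sum of $\s_q^2$ over any circle is $O(\kk^{5/6})$.

\smallskip\noindent
\textup{(iv)} We have
\[
\sum_q\frac{\s_q^2}{|q|}\les\kk,\qquad\sum_q\frac{\s_q^2}{|q|^2}\les\sqrt\kk,\qquad
\sum_q\frac{\s_q^2}{|q^\circ|}+\sum_q\s_q^4\les\kk^2 .
\]
\end{lemma}

\begin{proof}
In (i), the lattice points have spacing $|e|$, and we compare the sum with
$\int\Phi$. In (ii), with $n=jn^\circ$, the points lie on at most $4\Lambda/j$ lines,
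each carrying $O(1+K/|n^\circ|)$ of them. The first claim in (iii) is Jarn\'ik's bound
for strictly convex arcs \cite{Jar}, and the second follows from \eqref{Phi}. For the
sum with $|q^\circ|$ in (iv), part (i) gives the bound
$\sum_{0<|e|\le N}\kk|e|^{-2}\les\kk\log N\les\kk^2$. The other sums are bounded by
\eqref{Phi}.
\end{proof}

\subsection{Probabilistic tools}
Besides hypercontractivity and Kolmogorov's criterion, we use the following results.

\smallskip\noindent
\emph{Noncommutative Khintchine inequality} \cite[Section 9.8]{Pis}. For $r\ge2$,
finitely many operators $A_j$ in the Schatten class $S_r$, and independent standard
Gaussians or random signs $\epsilon_j$,
\begin{equation}\label{NCK}
\Big\|\sum\epsilon_jA_j\Big\|_{L^r(\Omega;S_r)}\les\sqrt r\,
\Big(\Big\|\big(\textstyle\sum A_jA_j^*\big)^{\frac12}\Big\|_{S_r}
+\Big\|\big(\sum A_j^*A_j\big)^{\frac12}\Big\|_{S_r}\Big).
\end{equation}

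\noindent
\emph{Lata\l a's inequality} \cite{Lat}. If a matrix $X$ has independent centered
entries, then $\E\|X\|\les\varrho+(\sum\E|X_{jk}|^4)^{1/4}$. Here and below,
$\varrho^2$ is the largest sum of the variances along a row or a column.

\smallskip\noindent
\emph{Gaussian concentration} \cite{Led}. For a standard Gaussian vector $g$ in any
dimension, $\PP(g\in\mathcal A)\ge\frac13$ implies
$\PP(\operatorname{dist}(g,\mathcal A)\ge A)\le Ce^{-A^2/C}$, with an absolute
constant $C$.

\smallskip\noindent
\emph{Fourth moment theorem} \cite[Theorems 5.2.7 and 6.2.3]{NP}. Consider random
vectors whose entries are linear forms or centered quadratic forms in independent
Gaussians. If the covariances converge and the operator norms of the quadratic forms
tend to zero, then the vectors converge in law to a Gaussian vector. We use here the
contraction bound $\|f\otimes_1f\|\le\|f\|_{\rm op}\|f\|_{\rm HS}$, as in
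\cite[Section 4]{LLLOT}.

\section{Angular averaging}\label{SEC:ker}

Let $R_\ell=(4|\ell|)^{1/\dl}$. Given a continuous monotone function $F$ on $[0,N]$
with $0\le F\les\Phi$, set
\[
k^F_\ell(t)=\sum_{R_\ell\le|q|\le N}F(|q|)e^{-2it\ell\cdot q}.
\]
This function is real and even. We have $k_\ell=k_\ell^{F_1}$ with
$F_1(r)=C_N^2\jb r^{2\al-2}$.

\begin{lemma}\label{LEM:ker}
Uniformly in $\ell\ne0$, we have
\begin{equation}\label{k1}
\|k^F_\ell\|_{L^1(0,T)}\les\frac\kk{|\ell|}+\frac1{|\ell^\circ|}.
\end{equation}
For fixed $\ell$ and $0\le t\le T$, we have
\begin{equation}\label{k2}
\int_0^tk_\ell^F=\frac\pi{|\ell|}\int_0^NF(r)I(2t|\ell|r)\,dr+O_\ell(\kk^{\frac34}).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $R_\ell\le N$. Put $\wt F=F\ind_{[R_\ell,N]}$ and $\ell=j\ell^\circ$.
Then $k^F_\ell(t)=\sum_{b\in\Z}c_be^{-2itjb}$, where $c_b$ is the sum of $\wt F(|q|)$
over the lattice points on the line $\ell^\circ\cdot q=b$. Let $\wt c_b$ be
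$|\ell^\circ|^{-1}$ times the integral of $\wt F(|x|)$ over this line, and let
$\wt k(t)=\sum_b\wt c_be^{-2itjb}$. The difference $|c_b-\wt c_b|$ is at most the
variation along the line, which is $O(\Phi(\max(R_\ell,|b|/|\ell^\circ|)))$. Since
$\Phi(r)\les(\kk/r)^{3/4}$, Plancherel's identity yields
\begin{equation}\label{k3}
\|k_\ell^F-\wt k\|_{L^2(0,\pi)}\les\kk^{\frac34}|\ell|^{\frac12}R_\ell^{-\frac14}
\les\kk^{\frac34}|\ell|^{-1}.
\end{equation}

Integration in the angular variable shows that the Fourier transform of $\wt F(|x|)$
at radius $\xi$ is
\[
H(\xi)=2\pi\int_0^\infty\wt F(r)J_0(r\xi)\,r\,dr .
\]
For the indicator of the disc of radius $\rho$, this equals
$2\pi\rho J_1(\rho\xi)/\xi=O(\rho^2\jb{\rho\xi}^{-3/2})$. Write $\wt F$ as a
superposition of such indicators. Monotonicity of $F$, an integration by parts, and
\eqref{Phi} give
\[
\int_0^\infty|H|\les\int\rho\,|d\wt F(\rho)|\les\kk,\qquad
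\int_1^\infty|H|\les\int\rho^{\frac12}\,|d\wt F(\rho)|\les\kk^{\frac34}.
\]
By Poisson summation in $b$, we have, for almost every $t$,
\[
\wt k(t)=\sum_{h\in\Z}H\big(|2jt+2\pi h|\,|\ell^\circ|\big).
\]
This function has period $\pi/j$, and its $L^1$ norm over a period is
$O(\kk/|\ell|)$. Hence $\|\wt k\|_{L^1(0,T)}\les(1+Tj)\kk/|\ell|$, and \eqref{k1}
follows from \eqref{k3}.

For fixed $\ell$, we have $2jT\le\pi$ when $N$ is large. The terms $h\ne0$ then
contribute $O(\kk^{3/4})$ to $\int_0^t\wt k$. The term $h=0$ gives the main term in
\eqref{k2}, up to $O_\ell(1)$ coming from $r<R_\ell$.
\end{proof}

For $\al\ge1$, also put $F_2=\ld^{-2}F_1^2$. We claim that, boundedly for
$0<\tau\le L$,
\begin{equation}\label{klim}
\frac2\kk\int_0^{\tau/\kk}k_\ell^{F_j}\longrightarrow M_{\ell,j}(\tau).
\end{equation}
For $\al\ge1$, substitute $r=N\rho$ in \eqref{k2} and use
$\ld^{-2}F_j(N\rho)\to\rho^{2j(\al-1)}$ and $\ld^2N/\kk\to2\al-1$. For $\al<1$ and
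$j=1$, we have $\kk\les N^{2\al-1}$, or $\kk\les\log N$ when $\al=\frac12$. Thus
$\int_0^{A\kk}F_1=o(\kk)$ for each $A$, and \eqref{klim} follows from $I(\infty)=1$.

\section{Random operators}\label{SEC:op}

\subsection{The high-low loop}
Let $\Theta$ be multiplication by $\theta_\ell^{1/2}$, where
$\theta_\ell=|\ell|^{-1}+\kk^{-1/20}$. We equip $V^2$ with the norm
\[
\|y\|_\Y=\|y\|_{V^2}+\kk^{-\frac12}\|\Theta^{-1}\sD y\|_{L^2_t\ell^2}.
\]

\begin{proposition}\label{PROP:loop}
We have
\begin{equation}\label{L0}
\|\Theta^{-1}(\sD\J\sU-\M)\Theta^{-1}\|_{L^2_t\ell^2\to L^2_t\ell^2}=o_\PP(\kk).
\end{equation}
With probability tending to one, the following bounds hold on every interval
$[0,t]\subset[0,T]$:
\begin{equation}\label{L1}
\|y\|_\Y\les\|y\|_{V^p},\qquad
\|\I\sU f\|_\Y\les\sqrt\kk\,\|\Theta f\|_{L^2_t\ell^2}.
\end{equation}
\end{proposition}

\begin{proof}
Note that $\sD\J\sU f=\Xi^+\J(\Xi^+)^*f-\Xi^-\J(\Xi^+)^{\mathsf T}\bar f$. The
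$(\ell,\ell')$ entries of $\Xi^+(t)\Xi^+(s)^*$, $\Xi^-(t)\Xi^-(s)^*$, and
$\Xi^-(t)\Xi^+(s)^{\mathsf T}$ are, respectively,
\begin{align*}
&\sum_m\chi_{\ell,m+\ell}\chi_{\ell',m+\ell'}\,z_{m+\ell}\cj{z_{m+\ell'}}\,
e^{-2it\ell\cdot m+2is\ell'\cdot m},\\
&\sum_m\chi_{\ell,m-\ell}\chi_{\ell',m-\ell'}\,\cj{z_{m-\ell}}z_{m-\ell'}\,
e^{-2it\ell\cdot(m-\ell)+2is\ell'\cdot(m-\ell')},\\
&\sum_m\chi_{\ell,m-\ell}\chi_{\ell',m+\ell'}\,\cj{z_{m-\ell}}z_{m+\ell'}\,
e^{-2it\ell\cdot(m-\ell)-2is\ell'\cdot m}.
\end{align*}
Their expectations are
\[
\ind_{\ell'=\ell}\,e^{2i(t-s)|\ell|^2}k_\ell(t-s),\qquad
\ind_{\ell'=\ell}\,k_\ell(t-s),\qquad
\ind_{\ell'=-\ell}\,e^{2is|\ell|^2}k_\ell(t-s).
\]
This confirms \eqref{Mop}. Multiply the three kernels by $\ind_{s<t}$ and by
$\Theta^{-1}$ on both sides. By \eqref{k1}, $\|k_\ell\|_{L^1}\les\kk\theta_\ell$, so
the expectations define operators of norm $O(\kk)$ on $L^2_t\ell^2$.

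We turn to the centered parts. Restrict to $K\le|m|<2K$, which leaves $O(K^{4\dl})$
pairs $(\ell,\ell')$. Up to unimodular functions of $t$ and of $s$, each entry is an
operator $X=\sum_m\vartheta_mA_m$ on $L^2(0,1)$, where $A_m$ has the kernel
$\ind_{s<t}e^{-2it\ell\cdot m\pm2is\ell'\cdot m}$. The variable $\vartheta_m$ is
centered, satisfies $\|\vartheta_m\|_{L^4(\Omega)}\les\Phi(K/2)$, and depends only on
$g_{m+h}$ and $g_{m+h'}$ for some fixed $h,h'$. If $h=h'$, the $\vartheta_m$ are
independent. Otherwise, they are independent within each of the two classes given by
the parity of $\lfloor m\cdot(h-h')/|h-h'|^2\rfloor$. Symmetrization and \eqref{NCK}
with $r=4$ give
\[
\E\|X\|^4\les\E\Big\|\sum|\vartheta_m|^2A_mA_m^*\Big\|_{\rm HS}^2
+\E\Big\|\sum|\vartheta_m|^2A_m^*A_m\Big\|_{\rm HS}^2 .
\]
The kernel of $A_mA_m^*$ is $\min(t,t')e^{-2i(t-t')\ell\cdot m}$. By Plancherel's
identity, the first term is
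\[
\les\sum_{\ell\cdot m=\ell\cdot m'}\E|\vartheta_m\vartheta_{m'}|^2\les K^3\Phi(K/2)^4,
\]
and the second term is bounded in the same way. Summing over $\ell,\ell'$, and $K$, we
see from \eqref{Phi} that the centered parts have expected norm
\[
\les\sum_KK^{\frac34+4\dl}\Phi(K/2)\les\kk^{1-\frac3{40}}.
\]
The two weights cost at most $\kk^{1/20}$. This proves \eqref{L0}, and shows that all
three weighted operators have norm $O(\kk)$ with probability tending to one.

Each of the first two kernels is the sum of its part $s<t$ and the adjoint of that
part. A $TT^*$ argument therefore gives
\[
\|\Theta^{-1}\Xi^\pm(t)f\|_{L^2_t\ell^2}\les\sqrt\kk\,\|f\|_{\ell^2}
\]
for time-independent $f$. Transference yields the first bound in \eqref{L1}. By
duality,
\[
\Big\|\int_{t_1}^{t_2}\gamma\,\sU f\,ds\Big\|_{\ell^2}
\les\sqrt\kk\,\|\Theta f\|_{L^2(t_1,t_2;\ell^2)},
\]
which controls the $V^2$ norm of $\I\sU f$, since its frequencies are at most $2N$.
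Finally, $\sU$ is antilinear, so $\sD\I\sU f=\sD\J\sU(\bar\gamma f)$. The bound on the
weighted operators completes the proof.
\end{proof}

\subsection{The remainder}

\begin{proposition}\label{PROP:Q}
The norm of $\I\sQ:V^{p_*}\to V^p$ is $o_\PP(1)$, uniformly over the intervals
$[0,t]\subset[0,T]$.
\end{proposition}

\begin{proof}
By Young's inequality, it suffices to show that the $p$-variation of $\int_0^t\sQ^j$
in operator norm is $o_\PP(1)$ for $j=1,2$. The Lipschitz factor $\gamma$ does not
affect this. The matrices $\sQ^j$ change the length of a frequency by at most $N$.
Decomposing into annuli of width $N$, we may thus replace $\HH$ by $\ell^2$. In each
entry, we denote by $q$ the index of the Gaussian. Hence $q=n+m$ in $\sQ^1$ and $q=m$
in $\sQ^2$.

\medskip\noindent
{\bf Step 1: a general bound.}
Let $X$ be obtained from $\sQ^j$ by keeping the entries with
$\Lambda'\le|n\cdot m|<\Lambda$ and with $q$ in a given subset of $\{|q|\le2K\}$. When
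$j=1$, we allow any further entries to be deleted. We claim that, for $r\ge2$ and
$t\in\R$,
\begin{equation}\label{Q1}
\|X(t)\|_{L^r(\Omega;\mathcal L(\ell^2))}\les\sqrt r\,(2K\Lambda)^{C/r}\varrho .
\end{equation}
Each Gaussian appears at most once in any row or column. The two sums in \eqref{NCK}
are therefore diagonal, with entries at most $\varrho^2$. For $j=1$, the nonzero
entries satisfy $|n|^2+|m|^2\les K^2+\Lambda$, and \eqref{Q1} follows.

For $j=2$, tile $\Z^2$ by boxes $B=n_0+[0,K)^2$. Since $X$ moves frequencies by at
most $2K$, we have $\|X\|\les\sup_B\|P_BX\|$, and each $P_BX$ has $O(K^2)$ nonzero
rows and columns. The identity $2n\cdot m=|n+m|^2-|n|^2-|m|^2$ shows that, up to
diagonal unitary factors, the nonzero entries are $\cj{z_m}e^{it|m|^2}$. So
$\|P_BX\|$ depends on $n_0$ only through the set of retained entries, read relative to
$n_0$. Apart from $O(1)$ boxes near the origin, this set is determined by the signs of
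the $O(K^4)$ affine functions
\[
n_0\mapsto(n_0+\wt n)\cdot m\pm\Lambda,\qquad
n_0\mapsto(n_0+\wt n)\cdot m\pm\Lambda',\qquad|\wt n|,|m|\les K.
\]
An arrangement of $O(K^4)$ lines in the plane has $O(K^8)$ sign patterns. The supremum
is thus over $O(K^8)$ random variables, and \eqref{Q1} follows again.

\medskip\noindent
{\bf Step 2: the entries with $n\cdot m\ne0$.}
Let $X_{K,\Lambda}$ consist of the entries with $K\le|q|<2K$ and
$\Lambda\le|n\cdot m|<2\Lambda$. By the definition of $\sQ$, we have $|n|\ges K^\dl$,
and also $|m|\ges K^\dl$ when $j=1$. By Lemma \ref{LEM:count}\,(ii), each row has
$O(\Lambda K^{1-\dl})$ entries, and so does each column when $j=1$. In the column
$n'=n+m$ of $\sQ^2$, fixing $n\cdot m=(n'-m)\cdot m$ puts $m$ on a circle. By Lemma
\ref{LEM:count}\,(iii), this column has $O(\Lambda K^{2/3})$ entries. Hence
\[
\varrho^2\les\Phi(K)\min(\Lambda K^{1-\dl},K^2)
\le\Phi(K)K^{1-\frac\dl2}\Lambda^{1-\frac\dl4}.
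\]
For all large $r$, \eqref{Q1} gives
\[
\sup_t\|X_{K,\Lambda}(t)\|_{L^r(\Omega;\mathcal L(\ell^2))}
\les_r(K\Phi(K))^{\frac12}K^{-\frac\dl8}\Lambda^{\frac12-\frac\dl{16}}.
\]
The time frequencies of $X_{K,\Lambda}$ have size $\sim\Lambda$, so it has a primitive
given by convolution with a kernel of $L^1$ norm $O(\Lambda^{-1})$. Integration over
$[s,t]$ therefore gains the factor $\min(|t-s|,\Lambda^{-1})$. Summing with
\eqref{Phi} and the Cauchy--Schwarz inequality, we obtain
\[
\Big\|\int_s^t\sum_{K,\Lambda}X_{K,\Lambda}\Big\|_{L^r(\Omega;\mathcal L(\ell^2))}
\les_r\sqrt\kk\,|t-s|^{\frac12+\frac\dl{16}}.
\]
By Kolmogorov's criterion, the $p$-variation is
$O_\PP(\sqrt\kk\,T^{1/2+\dl/16})=o_\PP(1)$.

\medskip\noindent
{\bf Step 3: the entries with $n\cdot m=0$.}
These entries do not depend on time, so it suffices to show that their operator norm
is $o_\PP(\kk)$. Note that $|n^\circ|=|m^\circ|$ and $|n+m|\ge|m|,|n|$. Fix $R\ge1$.
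For the entries with $|m^\circ|>R$, the proof of Lemma \ref{LEM:count}\,(i) and part
(iii) of that lemma give $\varrho^2\les\kk/R+\kk^{5/6}$. We apply \eqref{Q1} with
$K\sim N$, $\Lambda=1$, $\Lambda'=0$, and $r=\log N\les\kk$. The expected norm is then
$\les\kk(R^{-1/2}+\kk^{-1/12})$.

There remain $O(R^2)$ directions $e$, with $m\in\Z e$ and $n\in\Z e^\perp$. For each
of them, the map $(n,m)\mapsto n+m$ is injective. The corresponding part of $\sQ^1$
thus has independent entries. By Lata\l a's inequality and Lemma \ref{LEM:count}, its
expected norm is $O(\sqrt\kk)$. In the corresponding part of $\sQ^2$, distinct rows
use distinct columns, so its norm is at most
$(\sum_{m\in\Z e}|z_m|^2)^{1/2}=O_\PP(\sqrt\kk)$. Let $N\to\infty$ and then
$R\to\infty$.
\end{proof}

\section{The second Picard iterate}\label{SEC:Z}

\subsection{Bounds}

\begin{lemma}\label{LEM:Z}
For $s,t\in[0,T]$ and $n\ne0$, we have
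\[
\E\|Z(t)-Z(s)\|_{\ell^2}^2\les\kk^2|t-s|,\qquad\E|Z_n(t)|^2\les\ld^2 .
\]
\end{lemma}

\begin{proof}
Put $h=|t-s|$. The products $z_{n+m}\cj{z_m}$ are orthogonal, so
\begin{equation}\label{Zvar}
\E|Z_n(t)-Z_n(s)|^2\les\sum_m\s_{n+m}^2\s_m^2\min\big(h^2,(n\cdot m)^{-2}\big).
\end{equation}
Summing along the lines on which $n\cdot m$ is constant bounds this by
$\ld^2\kk T\les\ld^2$.

Now sum \eqref{Zvar} in $n$, and write $q=n+m$ and $m=jm^\circ$. Consider first
$|q|\ge|m|/2$. For fixed $m$, each value $n\cdot m\in j\Z$ puts $q$ on a line. By
Lemma \ref{LEM:count}\,(i) and \eqref{Phi}, the sum of $\s_q^2$ over it is
$O(\kk/|m^\circ|)$. By Lemma \ref{LEM:count}\,(iv), the contribution is
\[
\les\kk\sum_m\s_m^2\Big(\frac{h^2}{|m^\circ|}+\frac h{|m|}\Big)
\les\kk^3h^2+\kk^2h\les\kk^2h.
\]
If $|q|<|m|/2$, then $|n\cdot m|\ge|m|^2/2$, and the minimum is $O(h|m|^{-2})$. Since
$\sum_{|q|\le|m|}\s_q^2\les\kk|m|$, this contribution is also $O(\kk^2h)$.
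\end{proof}

The law of $e^{it\Delta}Z$ is translation invariant, and its frequencies are at most
$2N$. Hypercontractivity and Kolmogorov's criterion give
\begin{equation}\label{Zb}
\|Z\|_{V^{p_*}}=O_\PP(\sqrt\kk),\qquad
\|e^{it\Delta}Z\|_{L^4_{t,x}}=O_\PP(\kk^{\frac14}).
\end{equation}

\begin{lemma}\label{LEM:src}
Let $\ff=\I\big(\sG Z+\NN(Z,Z)+\sE(z+Z)\big)$. Then $\|\ff\|_\Y=o_\PP(\sqrt\kk)$.
\end{lemma}

\begin{proof}
We use \eqref{L1} and the bound $\|\I f\|_{V^p}\les\|f\|_{L^1_t\HH}$. By \eqref{Zb},
\[
\|\NN(Z,Z)\|_{L^1_t\HH}\les T^{\frac12}\|e^{it\Delta}Z\|_{L^4_{t,x}}^2=O_\PP(1),
\qquad\|\sE Z\|_{L^1_t\HH}=o_\PP(1).
\]
An increment of $(\I\sE z)_n$ over a time $h$ is
\[
\les|z_{-n}|\min(h,|n|^{-2})\le h^{\frac1p}|n|^{-\frac12}|z_{-n}|.
\]
Hence $\|\I\sE z\|_{V^p}=O_\PP(T^{1/p}\sqrt\kk)=o_\PP(1)$. The term $\I\sQ Z$ is
covered by Proposition \ref{PROP:Q} and \eqref{Zb}. For every $R$, Lemma \ref{LEM:Z}
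gives
\[
\E\|\Theta Z\|^2_{L^2_t\ell^2}\les R^2T+R^{-1}+\kk^{-\frac1{20}}.
\]
Thus $\|\Theta Z\|_{L^2_t\ell^2}=o_\PP(1)$, and \eqref{L1} handles $\I\sU Z$.

It remains to show that $\|\sD Z\|_{L^2_t\ell^2}=o_\PP(\kk)$. We expand this cubic
expression into Wiener chaoses. The two factors inside $Z_m$ cannot be paired, since
$m\ne0$. The pairings with the Gaussian in $\sD$ give exactly $\M(\bar\gamma z)$. By
\eqref{k1} and Lemma \ref{LEM:count}\,(iv),
\[
\E\|\M(\bar\gamma z)\|_{L^2_t\ell^2}^2
\les T\sum_\ell\s_\ell^2\Big(\frac{\kk^2}{|\ell|^2}+\frac1{|\ell^\circ|^2}\Big)
\les\kk^{\frac32}.
\]
The second moment of the third chaos component is bounded by a constant times the
squared norm of its unsymmetrized kernel. At each time, this is
\[
\les\sum_\pm\sum_{\ell,q}\chi_{\ell,q}\s_q^2\,\E|Z_{q\pm\ell}|^2
\les\E\|Z\|_{\ell^2}^2\sup_KK^{2\dl}\Phi(K/2)\les\kk^2 .
\]
Its time integral is $O(\kk)$, which completes the proof.
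\end{proof}

\subsection{Convergence in law}

\begin{lemma}\label{LEM:CLT}
Jointly with the Fourier coefficients of $u_0$, the processes
$\ld^{-1}Z_\ell(\,\cdot/\kk)$ converge to $-iW_\ell$ in the following sense. Any
finite family of point evaluations and integrals against continuous functions on
$[0,L]$ converges in law.
\end{lemma}

\begin{proof}
Fix $\ell$. If $\al<1$, summing \eqref{Zvar} along lines gives
\[
\ld^{-2}\E|Z_\ell(t)|^2\les_\ell
\frac{\int_0^N\jb r^{4\al-4}dr}{\int_0^N\jb r^{2\al-2}dr}\longrightarrow0 .
\]

Let $\al\ge1$, and put
\[
W^N_\ell(t)=\ld^{-1}\sum_mz_{m+\ell}\cj{z_m}\int_0^te^{-2is\ell\cdot m}ds .
\]
Inserting a factor $e^{is\beta}$ with $\beta=O_\ell(1)$ in the integral changes
$W^N_\ell$ by $O_\ell(T)$ in $L^2(\Omega)$, by integration by parts and the bound for
\eqref{Zvar}. Up to such errors, we thus have $\ld^{-1}Z_\ell=-iW_\ell^N$ and
$W^N_{-\ell}=\cj{W^N_\ell}$. Different modes are orthogonal by translation invariance.
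Moreover,
\[
\E\big[W_\ell^N(t)\cj{W^N_\ell(t')}\big]
=\ld^{-2}\sum_m\s_{m+\ell}^2\s_m^2\int_0^t\int_0^{t'}e^{-2i(s-s')\ell\cdot m}ds'ds .
\]
A line contains $O_\ell(\sqrt N)$ lattice points within distance $|\ell|$ of the
circle $|x|=N$. Hence the sum of $|\s_{m+\ell}^2-\s_m^2|$ along any line is
$O_\ell(\ld^2\sqrt N)$. Replacing $\s_{m+\ell}$ by $\s_m$ and discarding $|m|<R_\ell$
costs $O_\ell(\ld^2\sqrt NT)=O_\ell(N^{-1/2})$. What remains is
$\int_0^t\int_0^{t'}k_\ell^{F_2}(s-s')\,ds'ds$. By \eqref{klim}, this converges
boundedly to \eqref{W} when $t=\tau/\kk$ and $t'=\tau'/\kk$.

As a quadratic form in $g$, $W_\ell^N(t)$ has operator norm $O(\ld T)\to0$, and it is
orthogonal to all linear forms. The fourth moment theorem completes the proof.
\end{proof}

\section{Linear response}\label{SEC:resp}

For a path $f$ on $[0,T]$, let $w=\RR f$ be the solution of
\begin{equation}\label{Volt}
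w_\ell(t)=f_\ell(t)+\frac\kk2\int_0^tM_\ell(\kk(t-s))
\big(w_\ell-\cj{w_{-\ell}}\big)(s)\,ds .
\end{equation}
By \eqref{mu}, we have
\[
(\RR f)_\ell(t)=f_\ell(t)+\frac\kk2\int_0^t\mu_\ell'(\kk(t-s))
\big(f_\ell-\cj{f_{-\ell}}\big)(s)\,ds .
\]
In particular, on each pair of modes $\pm\ell$, the operator $\RR$ is bounded in the
supremum norm, uniformly in $N$.

The previous sections provide a sequence $\eps_N\to0$, with $\eps_N\ge\kk^{-1/2}$, and
events $\Omega_N$ determined by $z$, with $\PP(\Omega_N)\to1$, on which:
\begin{itemize}
\item \eqref{L1} holds, and the norm in \eqref{L0} is at most $\eps_N\kk$;
\item the norm in Proposition \ref{PROP:Q} is at most $\eps_N$;
\item $\|\ff\|_\Y\le\eps_N\sqrt\kk$ and
$T^{1/2}\|e^{it\Delta}Z\|_{L^4_{t,x}}\le\eps_N$;
\item $|z_q|\le\kk^{1/10}|q|$ for all $q$.
\end{itemize}

\begin{proposition}\label{PROP:resp}
Fix $A>0$ and let $N$ be large. On $\Omega_N$, equation \eqref{aeq} has a solution
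$a^\phi\in C([0,T];\HH)$ for every $\phi$ supported in $\{|n|\le N\}$ with
$\|\phi\|_{\ell^2}\le A$. For each fixed $\ell$,
\[
\sup_{t\le T}\big|\big(a^\phi-a^0-\RR(\phi+\I\sD\phi)\big)_\ell(t)\big|
\le o(1)\|\phi\|_{\ell^2},
\]
where $o(1)$ is deterministic and independent of $\phi$.
\end{proposition}

\begin{proof}
{\bf Step 1: the linear problem.}
For fixed $N$, the operator $\sG(t)$ is bounded on $\HH$ and strongly continuous in
$t$. So $y=h+\I\sG y$ has a unique solution $y=\mathcal Sh\in V^2$ for each $h\in V^2$.
Let $e(t)$ be the $\Y$-norm of $y$ on $[0,t]$. By \eqref{L1},
\[
e(t)\le\|h\|_\Y+C\sqrt\kk\,\|y\|_{L^2(0,t;\ell^2)}
+C\|\sD y\|_{L^1(0,t;\ell^2)}+C\eps_Ne(t).
\]
Split the time integrals at $t-\beta/\kk$. The parts over $[t-\beta/\kk,t]$ are
$O(\sqrt\beta\,e(t))$, and we absorb them by fixing $\beta$ small. Thus
$e(t)\le2\|h\|_\Y+Ce(t-\beta/\kk)$, where the last term is absent if $t\le\beta/\kk$.
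After $O(L/\beta)$ iterations, we obtain $\|\mathcal Sh\|_\Y\les\|h\|_\Y$.

\medskip\noindent
{\bf Step 2: the nonlinear problem.}
With $a=z+Z+y$, equation \eqref{aeq} reads $y=\mathcal S(\phi+\ff+\mathcal F(y))$,
where
\[
\mathcal F(y)=\I\big(\NN(Z,y)+\NN(y,Z)+\NN(y,y)+\sE y\big).
\]
On the ball $\|y\|_\Y\le\sqrt{\eps_N\kk}$, Lemma \ref{LEM:bil} gives
\[
\|\mathcal F(y)-\mathcal F(y')\|_{V^p}
\les\big(\eps_N+\sqrt{T\eps_N\kk}+T\big)\|y-y'\|_\Y\les\sqrt{\eps_N}\,\|y-y'\|_\Y .
\]
Also, $\mathcal F(0)=0$ and
$\|\phi+\ff\|_\Y\les A+\eps_N\sqrt\kk=o(\sqrt{\eps_N\kk})$. The contraction principle
yields $a^\phi$. By uniqueness and persistence of regularity in $H^2$, it corresponds
to the smooth solution of \eqref{NLS}. The difference $w=a^\phi-a^0$ satisfies
$\|w\|_\Y\les\|\phi\|_{\ell^2}$ and
\begin{equation}\label{weq}
w=\phi+\I\sU w+\I\sD w+r,\qquad\|r\|_{V^p}\les\sqrt{\eps_N}\,\|\phi\|_{\ell^2}.
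\end{equation}

\medskip\noindent
{\bf Step 3: a closed equation for the low modes.}
We write $\|\phi\|=\|\phi\|_{\ell^2}$. The number of nonzero entries in row $\ell$ of
$\sU$, and the indices of their Gaussians, are bounded in terms of $\ell$. Hence
$|(\I\sU w)_\ell|\les_\ell T\kk^{1/10}\|\phi\|=o(1)\|\phi\|$. Applying $\sD$ to
\eqref{weq} gives
\[
\sD w=\sD\phi+\M(\bar\gamma w)+(\sD\J\sU-\M)(\bar\gamma w)+\sD r+\sD\I\sD w .
\]
We claim that the last three terms are $o(\sqrt\kk)\|\phi\|$ in $L^2_t\ell^2$. For the
first two, this follows from \eqref{L0}, \eqref{L1}, and \eqref{weq}. For the last,
let $\Pi_R$ project onto $\{|n|\le R\}$. The operator $\sD\Pi_R$ has $O_R(1)$ entries,
each of size $O_R(\kk^{1/10})$, so
\[
\|\sD\I\Pi_R\sD w\|_{L^2_t\ell^2}\les_R\kk^{\frac1{10}}\|\phi\|.
\]
By \eqref{L1} and the weight in the $\Y$-norm,
\[
\|\sD\I(1-\Pi_R)\sD w\|_{L^2_t\ell^2}
\les\sqrt{\kk T}\,\|(1-\Pi_R)\sD w\|_{L^2_t\ell^2}
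\les\sqrt\kk\,\big(R^{-1}+\kk^{-\frac1{20}}\big)^{\frac12}\|\phi\|.
\]
Letting $N\to\infty$ and then $R\to\infty$ proves the claim.

Since $\sup_t\|\I f\|_{\ell^2}\les T^{1/2}\|f\|_{L^2_t\ell^2}$, we conclude that,
uniformly on $[0,T]$,
\[
w_\ell=\phi_\ell+(\I\sD\phi)_\ell+\big(\I\M(\bar\gamma w)\big)_\ell+o(1)\|\phi\|.
\]
By \eqref{k1}, replacing $\gamma$ and the exponentials in \eqref{Mop} by $1$ costs
$O_\ell(T)\|\phi\|$. The third term then becomes
\[
\int_0^t\Big(\int_0^{t-s}k_\ell\Big)\big(w_\ell-\cj{w_{-\ell}}\big)(s)\,ds .
\]
By \eqref{klim} and dominated convergence, $w$ solves \eqref{Volt} on the modes
$\pm\ell$ with $f=\phi+\I\sD\phi+o(1)\|\phi\|$. This proves the proposition.
\end{proof}

\section{Proof of the main results}\label{SEC:main}

\begin{proof}[Proof of Theorem \ref{THM}]
The lower bound on $T_N$ follows from Proposition \ref{PROP:resp}, with $\phi$ the
sequence of nonzero modes of $v_0$.

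(i) Fix $\ell\ne0$ and $\tau\le L$. Regard $z$, $Z$, and $a^0$ as functions of the
Gaussian vector $g=(g_n)_{0<|n|\le N}$. Set
\[
X(g)=\ld^{-1}\big(a^0-\RR(z+Z)\big)_\ell(\tau/\kk)
\]
if the solution exists on $[0,T]$, and $X(g)=0$ otherwise. We claim that $X\to0$ in
probability.

Let $g\in\Omega_N$ and $\|h\|_{\ell^2}\le A$. Replacing $g$ by $g+h$ adds
$\phi=(\s_nh_n)_n$ to $z$, and $\|\phi\|_{\ell^2}\les A\ld\les A$. It changes $Z$ by
$\I\sG\phi+\I\NN(\phi,\phi)$. We have $|\NN(\phi,\phi)_\ell|\le\|\phi\|_{\ell^2}^2$,
and row $\ell$ of $\sG-\sD$ only involves the $z_q$ with $|q|<R_\ell$. Hence
$Z_{\pm\ell}$ changes by $(\I\sD\phi)_{\pm\ell}+o(1)\|\phi\|_{\ell^2}$. Proposition
\ref{PROP:resp} now yields
\begin{equation}\label{osc}
\sup_{g\in\Omega_N}\ \sup_{\|h\|_{\ell^2}\le A}|X(g+h)-X(g)|\longrightarrow0
\qquad\text{for every }A.
\end{equation}

The translation $g_n\mapsto e^{in\cdot x_0}g_n$ preserves the law of $g$ and
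multiplies $X$ by $e^{i\ell\cdot x_0}$. So the law of $X$ is rotation invariant. In
particular, $\Omega_N\cap\{\Re X\le0\}$ has probability at least $\frac13$ for large
$N$. By \eqref{osc}, $\Re X\le o(1)$ on the $A$-neighborhood of this set. Gaussian
concentration gives
\[
\limsup_{N\to\infty}\PP(\Re X>\eta)\le Ce^{-A^2/C}\qquad\text{for all }\eta,A>0 .
\]
Letting $A\to\infty$ and using rotation invariance proves the claim.

Now $\ld^{-1}z_\ell\to\ind_{\al\le1}\ft u_0(\ell)$, and \eqref{Volt} is a rescaling of
\eqref{lim}, because $w_\ell-\cj{w_{-\ell}}=2i\,\ft{\Im w}(\ell)$. By Lemma
\ref{LEM:CLT} and the formula for $\RR$, the variables
$\ld^{-1}\RR(z+Z)_\ell(\tau/\kk)$ converge jointly in law to $\ft\uf(\tau,\ell)$. The
factor $e^{-it(|\ell|^2+\bar c)}$ tends to $1$ on $[0,T]$. The limit does not depend
on $c$, so we can remove the conditioning on $g_0$. This proves (i).

(ii) The argument above holds for any bounded mean $c$. It shows that
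$a^0_\ell(\tau/\kk)=O_\PP(\ld)=o_\PP(1)$. Since $\phi$ has a fixed finite support, we
have $(\I\sD\phi)_{\pm\ell}=O(T\kk^{1/10})$ on $\Omega_N$. By Proposition
\ref{PROP:resp}, $a^\phi_\ell(\tau/\kk)$ converges in probability to
\[
(\RR\phi)_\ell(\tau/\kk)
=\phi_\ell+\tfrac12(\mu_\ell(\tau)-1)\big(\phi_\ell-\cj{\phi_{-\ell}}\big),
\]
which is the stated limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR1}]
With \eqref{CN}, we have $\kk_N\sim N^{1/2}$ for $\al>\frac34$ and
$\kk_N\sim(N/\log N)^{1/2}$ for $\al=\frac34$. Thus \eqref{hyp} holds with $\nu=0$, and
$\ld_N\to0$. Apply Theorem \ref{THM}\,(ii), where $\mu_n(\tau)=e^{2\pi\tau/|n|}$, and
take $\tau$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR2}]
Let $\frac12\le\al\le1$. Then \eqref{hyp} holds and $\ld_N=1$. The function $\mu_n$ is
unbounded. Indeed, otherwise the Laplace transforms would satisfy
$\wt\mu_n(s)(1-\wt M_n(s))=1/s$ for all $s>0$. However, $M_n$ is bounded and tends to
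$2\pi/|n|$, so $\wt M_n(s)$ goes from $\infty$ to $0$ and takes the value $1$.

The variable $\ft\uf(\tau,n)$ is the sum of
\[
\tfrac12(1+\mu_n(\tau))\,\ft u_0(n)+\tfrac12(1-\mu_n(\tau))\,\cj{\ft u_0(-n)}
\]
and an independent random variable. Hence
$\PP(|\ft\uf(\tau,n)|\le A)\les_nA^2/(1+\mu_n(\tau)^2)$. Given $A$, we choose $\tau$ to
make this small and apply Theorem \ref{THM}\,(i). The case $\al>1$ follows from
Proposition \ref{PROP:A} below.
\end{proof}

\appendix

\section{Unrenormalized data rougher than white noise}\label{SEC:A}

For $\al>1$ and $C_N=1$, the second Picard iterate is already large at times when the
linear response is still negligible.

\begin{proposition}\label{PROP:A}
Let $\al>1$, $C_N=1$, $v_0=0$, $0<\eps<\al-1$, and $t_N=N^{-\al-\eps}$. Then
$\PP(T_N>t_N)\to1$. For each $n\ne0$, the variable $N^{1+\eps-\al}\,\ft u_N(t_N,n)$
converges in law to a rotation invariant complex Gaussian of variance $\pi/(2\al-1)$.
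\end{proposition}

\begin{proof}
Let $\Pi$ remove the mean. Define $u^{(1)}=e^{it\Delta}\pi_Nu_0$ and
\[
u^{(k)}(t)=-i\sum_{j=1}^{k-1}\int_0^te^{i(t-s)\Delta}\,
\Pi\big(u^{(j)}\cj{u^{(k-j)}}\big)(s)\,ds .
\]
The field $u^{(k)}$ is a polynomial of degree $k$ in the Gaussians. Its frequencies are
at most $kN$, and its law is translation invariant. By hypercontractivity, all its
$L^r(\Omega\times\T^2)$ norms with $2\le r<\infty$ are comparable. Induction gives
$\|u^{(k)}(t)\|_{L^2(\Omega\times\T^2)}\les_kt^{k-1}N^{k\al}$. By Bernstein's
inequality, for all finite $r$ and $t\le t_N$,
\begin{equation}\label{A1}
\|u^{(k)}(t)\|_{L^r(\Omega;L^\infty_x)}\les_{k,r}N^{\al-(k-1)\eps+\frac\eps{10}} .
\end{equation}

Let $u^{\rm app}=\sum_{k\le J}u^{(k)}$, and use the $\HH$-norm with the zero mode
included. By \eqref{A1}, $\|u^{\rm app}\|_{L^1(0,t_N;L^\infty)}=o_\PP(1)$. Moreover,
$u^{\rm app}$ solves \eqref{NLS} up to an error of size $O_\PP(N^{\al-J\eps+\eps})$ in
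$L^1(0,t_N;\HH)$. The Leibniz rule and Bernstein's inequality give
\[
\|\cj{u^{\rm app}}v\|_\HH\les_J\|u^{\rm app}\|_{L^\infty}\|v\|_\HH,\qquad
\||v|^2\|_\HH\les N\|v\|_\HH^2 .
\]
Fix $J$ large. A contraction argument in $C([0,t_N];\HH)$ then shows that, with
probability tending to one, $T_N>t_N$ and $\|u_N-u^{\rm app}\|_\HH\le N^{-1}$ on
$[0,t_N]$.

Let $D_k(t)$ be the operator norm of the derivative of $g\mapsto u^{(k)}(t)$ from
$\ell^2$ to $L^2$. Then $D_1\les N^{\al-1}$ and
\[
D_k(t)\le2\sum_{j=1}^{k-1}\int_0^t\|u^{(j)}\|_{L^\infty}D_{k-j}\,ds .
\]
By \eqref{A1} and induction,
$\|D_k(t)\|_{L^r(\Omega)}\les N^{\al-1-\frac9{10}(k-1)\eps}$. Translation invariance
shows that $\ft{u^{(k)}}(t,n)$ is centered. The Gaussian Poincar\'e inequality
therefore gives $\ft{u^{(k)}}(t_N,n)=o_\PP(N^{\al-1-\eps})$ for $k\ge3$. The same
bound holds for $k=1$, since $\eps<\al-1$.

Finally,
\[
\ft{u^{(2)}}(t,n)=-ie^{-it|n|^2}\sum_{|m|,|n+m|\le N}\ft u_0(n+m)\cj{\ft u_0(m)}
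\int_0^te^{-2isn\cdot m}ds .
\]
Since $Nt_N\to0$, the variance of $N^{1+\eps-\al}\ft{u^{(2)}}(t_N,n)$ tends to
$\int_{|x|\le1}|x|^{4\al-4}dx=\pi/(2\al-1)$. Its law is rotation invariant, and its
operator norm as a quadratic form is $O(N^{-1})$. The fourth moment theorem completes
the proof.
\end{proof}

\end{document}
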